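\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Prime Geodesic Theorem for the Picard manifold:\\ beyond the exponent $3/2$ in the holonomy aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count closed geodesics on $\PSL(2,\Z[i])\setminus\HH^3$ with norm of size $X$, weighted smoothly, and with holonomy in a given arc. For a large class of arcs, including all those bounded by rational multiples of $\pi$, we prove unconditionally an asymptotic formula with a second term of order $X^{3/2}$ and an error term $O(X^{3/2-1/64+\epsilon})$. The second term comes only from endpoints $\theta$ with $e^{i\theta}\in\Q(i)$. The discrepancy over all arcs is $X^{3/2+o(1)}$.
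\end{abstract}

\section{Introduction}

A closed geodesic on a hyperbolic surface is measured by its length, and the classical Prime Geodesic Theorem describes how these lengths are distributed. In dimension three there is a second invariant. A hyperbolic or loxodromic element $P$ has a multiplier $N(P)e^{i\vartheta(P)}$, where $\log N(P)$ is the length of the corresponding geodesic and $\vartheta(P)$ is its holonomy.

Let $\Gamma=\PSL(2,\Z[i])$, and let $\Lambda(P)$ be the analogue of the von Mangoldt function defined in Section \ref{sec:desc}. Sarnak \cite{Sar} proved that
\begin{equation}\label{pgt}
\sum_{N(P)\le X}\Lambda(P)=\frac{X^2}{2}+O(X^{5/3+\epsilon}).
\end{equation}
After the conditional work of Koyama \cite{Koy}, the exponent was lowered in a series of papers including \cite{BCCFL,BBCL,Qi}. Recently Li and Qi \cite{LQ} obtained $36/23$. The limit of Nakasuji's explicit formula \cite{Nak} is the exponent $3/2$. Assuming the Lindel\"of hypothesis for quadratic $L$-functions, Balkanova and Frolenkov \cite{BF} reached this limit, and Balog, Bir\'o, Cherubini and Laaksonen \cite{BBCL} passed it. Unconditional exponents below $3/2$ were announced in a version of the preprint \cite{Kan}. We have not been able to confirm them and do not use them.

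Holonomies are equidistributed by a theorem of Sarnak and Wakayama \cite{SW}. In the trace formula, a sharp cut-off in the holonomy costs as much as a sharp cut-off in the length. Accordingly, Dever and Mili\'cevi\'c \cite{DM} obtained the same exponent $5/3$ when counting geodesics with holonomy in an arc on a compact manifold.

Here we study the effect of the holonomy cut-off on the Picard manifold. Fix a non-zero smooth function $w\ge0$ with compact support in $(0,\infty)$, and let $\tilde w$ be its Mellin transform. For $0<\beta-\alpha<2\pi$ put
\begin{equation*}
E_w(X;\alpha,\beta)=\sideset{}{^*}\sum_{\vartheta(P)\in[\alpha,\beta]}\Lambda(P)\,w\left(\frac{N(P)}{X}\right)-\frac{\beta-\alpha}{2\pi}\tilde w(2)X^2,
\end{equation*}
where the star means that the endpoints of the arc have weight $1/2$. All our results are unconditional.

\begin{thm}\label{thm:uniform}
As $X\to\infty$ we have
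\begin{equation}\label{discrepancy}
\sup_{\alpha,\beta}|E_w(X;\alpha,\beta)|=X^{3/2+o(1)}.
\end{equation}
Moreover, $E_w(X;\alpha,\beta)\ll X^{3/2-1/64+\epsilon}$ uniformly for all arcs whose endpoints $\theta=\alpha,\beta$ satisfy
\begin{equation}\label{generic}
|\Re(me^{i\theta/2})|\ge 2X^{-23/50}\quad\text{for all } m\in\Z[i],\ 0<|m|\le X^{1/20}.
\end{equation}
\end{thm}

The angles excluded by \eqref{generic} have measure $O(X^{-41/100})$. They lie near the \emph{Pythagorean} angles, by which we mean those with $e^{i\theta}\in\Q(i)$. At these angles we find a second main term.

Call $\theta$ \emph{admissible} if $|\Re(me^{i\theta/2})|\gg_\theta|m|^{-9}$ for all $m\in\Z[i]$ for which the left-hand side is non-zero. Almost every angle is admissible. So is every Pythagorean angle and, by Roth's theorem, every $\theta$ with $e^{i\theta}$ algebraic. The following is our main result.

\begin{thm}\label{thm:twoterm}
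There is a real function $b(\theta)$, independent of $w$, such that for fixed admissible $\alpha,\beta$
\begin{equation*}
E_w(X;\alpha,\beta)=\bigl(b(\alpha)-b(\beta)\bigr)\tilde w(3/2)X^{3/2}+O(X^{3/2-1/64+\epsilon}).
\end{equation*}
We have $b(\theta)\neq0$ if and only if $e^{i\theta}\in\Q(i)\setminus\{\pm1\}$, and in this case $b(\theta)$ has the sign of $\sin\theta$.
\end{thm}

For example, the arc $[\pi/3,2\pi/3]$ receives its expected share of geodesics up to $O(X^{95/64+\epsilon})$. On the other hand, the count for $[\pi/2,\pi]$ exceeds the count for $[0,\pi/2]$ by an amount asymptotic to a positive multiple of $X^{3/2}$.

The spectral input is a bound for symmetric square $L$-functions in the non-spherical direction. The notation is explained in Section \ref{sec:prelim}.

\begin{thm}\label{thm:moment}
For every $\epsilon>0$ there is $B>0$ such that for $T\ge1$ and $t\in\R$
\begin{equation*}
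\sum_{|\nu_V|\le T^{1/2},\ |p_V|\le T}\mu_V|L(1/2+it,\sym^2V)|^2\ll(1+|t|)^BT^{7/2+\epsilon}.
\end{equation*}
\end{thm}

The exponent $7/2$ in the spherical direction, and the idea of obtaining it by thickening the family, are due to Qi \cite{Qi}. Theorem \ref{thm:moment} is the counterpart with the roles of the two spectral parameters exchanged, and it may also be accessible through his large sieve inequality. We give a short direct proof by Poisson summation, in the spirit of \cite{KY}.

Following Bykovskii \cite{Byk}, Soundararajan and Young \cite{SY} and \cite{BBCL}, we arrange geodesics by their traces and approximate each class number by a sum over moduli of norm about $Q$. We then replace the pointwise subconvexity bound of these works by two estimates on average. Near the boundary of the region of summation we use the quadratic large sieve, which has been applied to prime geodesics through zero density estimates in \cite{AR,Kan}. Away from the boundary we use the Kloosterman sum formula together with Rankin--Selberg $L$-functions, as Iwaniec \cite{Iw} and Luo and Sarnak \cite{LS} did for the modular group.

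What makes the holonomy aspect tractable is that an arc corresponds to a sector of traces, and the sides of a sector are straight. Weil's bound then costs only $Q^{1/2}$, however sharp the cut-off is. A sharp cut-off in the length corresponds to a circle, for which this is no longer true. For this reason we do not obtain the exponent $3/2$ in \eqref{pgt} itself.

\section{Description of the problem}\label{sec:desc}

We follow \cite{EGM}. A hyperbolic or loxodromic element $P\in\Gamma$ is conjugate in $\PSL(2,\C)$ to $\operatorname{diag}(a,a^{-1})$ with $|a|>1$, and $a^2=N(P)e^{i\vartheta(P)}$. Let $P_0$ be a primitive element associated to $P$, and let $m(P)$ be the order of the torsion subgroup of the centralizer of $P$. We put
$$\Lambda(P)=\frac{\log N(P_0)}{m(P)}.$$
Sums over $P$ run over the hyperbolic and loxodromic conjugacy classes of $\Gamma$.

The Picard group has no exceptional eigenvalues \cite{Sz}. Hence the Selberg trace formula \cite[Chapter 6]{EGM}, with the test function $e^{|u|}w(e^{|u|}/X)$ on the geometric side, gives
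\begin{equation}\label{smoothpgt}
\sum_P\Lambda(P)w(N(P)/X)=\tilde w(2)X^2+O(X^{1+\epsilon}).
\end{equation}

If $P$ has trace $\pm n$, then $\pm a=n-n^{-1}+O(|n|^{-3})$. Thus the norm $N_n$ and the holonomy $\vartheta_n$ depend only on $n\in\Z[i]$, and
\begin{equation}\label{holonomy}
N_n=|n|^2+O(1),\qquad \vartheta_n=2\arg n+\frac{2\sin(2\arg n)}{|n|^2}+O(|n|^{-4}).
\end{equation}
If $n^2$ is real and $|n|>2$, then $\vartheta_n=2\arg n$ exactly. Our problem is therefore a weighted lattice point problem in a sector. The line $e^{i\theta/2}\R$ contains a non-zero Gaussian integer precisely when $\theta$ is Pythagorean.

\section{Notation and preliminary results}\label{sec:prelim}

Let $\kk=\Q(i)$ and $e[z]=\exp(2\pi i\Re z)$. The letters $k,l,m,n,q$ denote Gaussian integers. The value of $\epsilon$ may change from line to line, and implied constants may depend on $\epsilon$ and $w$. A quantity is \emph{negligible} if it is smaller than any fixed negative power of the main parameter. We write
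$$\tilde f(s)=\int_0^\infty f(x)x^{s-1}dx,\qquad \hat F(\xi)=\int_\C F(z)e[-z\xi]\,dz,$$
where $dz$ is Lebesgue measure. Throughout, $X$ is large and
$$R=X^{1/2},\qquad W(y)=y^2w(y^2).$$

The Kloosterman sum and Weil's bound (see \cite[Section 3]{BF}) are
\begin{equation}\label{weil}
S(m,n;q)=\sum_{aa^*\equiv1\ (q)}e\left[\frac{ma+na^*}{q}\right]\ll|q|^{1+\epsilon}|(m,n,q)|.
\end{equation}
Let $\rho_q(n)$ be the number of $a$ modulo $q$ with $a^2-na+1\equiv0$. For $F\in C_c^\infty(\C)$, Poisson summation in residue classes gives
\begin{equation}\label{poisson}
\sum_nF(n)\rho_q(n)=\frac1{|q|^2}\sum_kS(k,k;q)\hat F(k/q).
\end{equation}

Let $|n|>2$. We need the following results of Szmidt \cite{Sz}; see also \cite[Section 3]{BF} and \cite[Section 2]{BBCL}. We have
\begin{equation}\label{zeta}
Z(s;n):=\sum_{q\ne0}\frac{\rho_q(n)}{|q|^{2s}}=4\frac{\zeta_\kk(s)}{\zeta_\kk(2s)}\,T_n(s)L(s,\chi_D).
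\end{equation}
Here $n^2-4=Dl^2$, the number $D$ generates the discriminant of $\kk(\sqrt{n^2-4})/\kk$, and $\chi_D$ is the character of this extension. The finite Euler product $T_n(s)$ is $O(|n|^\epsilon)$ for $\Re s\ge1/2$, and $T_n(1)\ge1$. Let $r(n)$ be the residue of $Z(s;n)$ at $s=1$. By the Brauer--Siegel theorem,
\begin{equation}\label{siegel}
r(n)=|n|^{o(1)}.
\end{equation}
The class number formula (see \cite{Sar,Sz} and \cite[Section 2]{BBCL}) states that, with an absolute constant $c_0>0$,
\begin{equation}\label{classnumber}
\sum_{\operatorname{tr}P=\pm n}\Lambda(P)=2c_0|n^2-4|\,r(n).
\end{equation}

The quadratic large sieve over $\kk$ \cite{On,GL} yields, in the same way as in \cite[Theorem 2]{HB}, the fourth moment bound
\begin{equation}\label{fourth}
\sum_{|D|^2\le Y}|L(1/2+it,\chi_D)|^4\ll\bigl(Y(1+|t|)^2\bigr)^{1+\epsilon},
\end{equation}
where the sum is over the quadratic extensions of $\kk$.

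We take the spectral theory from Bruggeman and Motohashi \cite{BM}. Let $V$ run over the irreducible Hecke-invariant cuspidal subspaces of $L^2(\Gamma\setminus\PSL(2,\C))$. Each has a spectral parameter $(\nu_V,p_V)\in i\R\times\Z$, real Hecke eigenvalues $t_V(n)$, and a harmonic weight $\mu_V$, written $|c_V(1)|^2$ in \cite{BM}. Eisenstein series are indexed by $(it,p)\in i\R\times2\Z$, and their Hecke eigenvalues are real and bounded by the divisor function. We combine both parts of the spectrum in the positive measure
$$\int\Phi\,d\mu=\sum_V\mu_V\Phi(V)+\frac1{2\pi}\sum_{p\in2\Z}\int_\R\frac{\Phi(it,p)\,dt}{|\zeta_\kk(1+it,p/2)|^2}.$$
Here $\zeta_\kk(s,j)$ is the Hecke $L$-function of $(n/|n|)^{4j}$, and $|\zeta_\kk(1+it,j)|^{-1}\ll(1+|t|+|j|)^\epsilon$. For $N,M\ge1$ we have (see \cite[Section 10]{BM} or \cite{Watt})
\begin{equation}\label{weyl}
\sum_{|\nu_V|\le N,\ |p_V|\le M}\mu_V\ll NM(N^2+M^2).
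\end{equation}

The Hecke relations give
\begin{equation}\label{rankin}
\sum_{k\ne0}\frac{t_V(k)^2}{|k|^{2s}}=\zeta_\kk(s)\sum_{k\neq0}\frac{t_V(k^2)}{|k|^{2s}}=4\frac{\zeta_\kk(s)}{\zeta_\kk(2s)}L(s,\sym^2V).
\end{equation}
Since $\kk$ has no unramified quadratic extension, $L(s,\sym^2V)$ is entire by \cite{GJ}. Its analytic conductor is $\ll(1+|s|)^2(1+|s|+|\nu_V|+|p_V|)^4$.

Put $J^*_\nu(u)=(u/2)^{-\nu}J_\nu(u)$ and
\begin{gather*}
\J_{\nu,p}(u)=|u/2|^{2\nu}(u/|u|)^{-2p}J^*_{\nu-p}(u)J^*_{\nu+p}(\bar u),\\
\K_{\nu,p}(u)=\frac{\J_{-\nu,-p}(u)-\J_{\nu,p}(u)}{\sin\pi\nu}.
\end{gather*}
The function $\K_{\nu,p}(u)$ is entire in $\nu$. Inserting Bessel's integral in \cite[Theorem 12.1]{BM}, we have for real $t$
\begin{equation}\label{kernel}
\K_{it,p}(u)=\frac1{\pi^2}\int_\R\int_0^{2\pi}e^{2itx-2ip\phi}\exp\bigl(2i\Re(u\cosh(x+i\phi))\bigr)\,d\phi\,dx.
\end{equation}
The inner integral has absolute value $2\pi\bigl|J_{2p}(|ue^x+\bar ue^{-x}|)\bigr|$.

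\begin{thm}[{\cite[Theorems 10.1 and 13.1]{BM}}]
There are absolute constants $c_1,c_2,c_3$ such that the following holds for $m,n\ne0$. Let $h(\nu,p)=h(-\nu,-p)$ be holomorphic for $|\Re\nu|\le1$ and of rapid decay there in $\nu$ and $p$. Then
\begin{multline}\label{sumformula}
\int t(m)t(n)h\,d\mu=c_1(\delta_{m,n}+\delta_{m,-n})\sum_{p\in\Z}\int_\R h(it,p)(p^2+t^2)dt\\
+c_2\sum_{q\ne0}\frac{S(m,n;q)}{|q|^2}\check h\left(\frac{2\pi\sqrt{mn}}q\right),
\end{multline}
where $\check h(u)=\sum_p\int_\R\K_{it,p}(u)h(it,p)(p^2+t^2)dt$. If $f\in C_c^\infty(\C^\times)$ is even, then
\begin{equation}\label{kloostformula}
\sum_{q\ne0}\frac{S(m,n;q)}{|q|^2}f\left(\frac{2\pi\sqrt{mn}}q\right)=c_3\int t(m)t(n)\left(\int_\C\K_{\nu,p}(u)f(u)\frac{du}{|u|^2}\right)d\mu.
\end{equation}
\end{thm}

\section{Sums of class numbers over traces}

Fix a smooth function $\omega\ge0$ supported in $[1,2]$ with $\tilde\omega(1)=1$. For $Q\ge1$ define
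$$r_Q(n)=\frac1Q\sum_{q\ne0}\rho_q(n)\,\omega\left(\frac{|q|^2}Q\right),\qquad \delta_Q(n)=r_Q(n)-r(n).$$
Mellin inversion and a shift of the contour give
\begin{equation}\label{delta}
\delta_Q(n)=\frac1{2\pi i}\int_{(1/2)}Z(s;n)\tilde\omega(s)Q^{s-1}ds.
\end{equation}

\subsection{The remainder on a thin set}

\begin{lem}\label{lem:thin}
Let $\mathcal A$ be a set of Gaussian integers with $|n|\asymp R$. For $Q\ge1$ we have
$$\sum_{n\in\mathcal A}|\delta_Q(n)|\ll X^\epsilon|\mathcal A|^{3/4}(X/Q)^{1/2}.$$
\end{lem}

\begin{proof}
The number $a=(n+\sqrt{n^2-4})/2$ is a unit of relative norm one in $\kk(\sqrt{n^2-4})$. Such units form a group of rank one with bounded torsion. Those with $|a|>1$ satisfy $|a|\ge1+c$ for an absolute $c>0$, because $a+a^{-1}\in\Z[i]$. Hence each quadratic extension arises from $O(\log X)$ elements of $\mathcal A$. Since $|D|^2\ll X^2$, the statement follows from \eqref{delta}, \eqref{zeta}, H\"older's inequality and \eqref{fourth}.
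\end{proof}

\subsection{The truncated sum along a line}

Given $\theta$, we use the coordinates
$$z=e^{i\theta/2}(x+iy),\qquad \xi e^{i\theta/2}=\xi_1+i\xi_2,$$
so that $\Re(z\xi)=x\xi_1-y\xi_2$. For $H\ge1$ we say that $F$ is \emph{adapted to} $(\theta,H)$ if it is supported in $|x|\ll R$, $|y|\ll R/H$, and $\partial_x^a\partial_y^bF\ll_{a,b}R^{-a}(H/R)^b$ for all $a,b\ge0$. In that case
\begin{equation}\label{fourier}
\hat F(\xi)\ll_A\frac{R^2}H(1+R|\xi_1|)^{-A}(1+R|\xi_2|/H)^{-A}.
\end{equation}
We say that $\theta$ is \emph{good} if there is no $m$ with
$$|m|\le X^{1/20},\qquad 0<|\Re(me^{i\theta/2})|\le X^{-23/50}.$$
A fixed Pythagorean angle is good for all large $X$.

\begin{lem}\label{lem:weil}
Let $Q\asymp X^{31/32}$ and $1\le H\ll X^{33/64}$. Let $F$ be adapted to $(\theta,H)$. Then
\begin{equation}\label{weilsum}
\sum_nF(n)r_Q(n)=\frac1Q\sum_{q\ne0}\frac{\omega(|q|^2/Q)}{|q|^2}\sum_{\Re(ke^{i\theta/2}/q)=0}S(k,k;q)\hat F(k/q)+O(X^{1/2+\epsilon}).
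\end{equation}
If $\theta$ is good, the error term is $O(X^{31/64+\epsilon})$.
\end{lem}

\begin{proof}
By \eqref{poisson} we have to bound the terms with $\Re(ke^{i\theta/2}/q)\ne0$. Write $k=gk'$ and $q=gq'$ with $g=(k,q)$, and restrict to a dyadic range $|q'|^2\asymp Q'$, where $1\le Q'\ll Q$. There are $O(Q/Q')$ values of $g$, and \eqref{weil} gives $S(k,k;q)\ll X^\epsilon Q(Q')^{-1/2}$.

By \eqref{fourier}, up to a negligible error we may assume that $m=k'\overline{q'}$ satisfies
\begin{equation}\label{mrange}
0<|\Re(me^{i\theta/2})|\le X^\epsilon Q'/R,\qquad |m|\le X^\epsilon Q'H/R.
\end{equation}
Since $m\neq0$, the number of such $m$ is $\ll X^\epsilon(Q'H/R)(1+Q'/R)$. Each of them comes from $O(X^\epsilon)$ pairs $(k',q')$. The dyadic range therefore contributes
$$\ll\frac{X^\epsilon}{Q^2}\cdot\frac Q{Q'}\cdot\frac Q{(Q')^{1/2}}\cdot\frac{R^2}H\cdot\frac{Q'H}R\left(1+\frac{Q'}R\right)=X^\epsilon\left(\frac R{(Q')^{1/2}}+(Q')^{1/2}\right).$$
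This is always $O(X^{1/2+\epsilon})$, and it is $O(X^{31/64+\epsilon})$ if $Q'\ge X^{1/32}$.

If $Q'<X^{1/32}$, then \eqref{mrange} requires $|m|\ll X^{3/64+\epsilon}$ and $0<|\Re(me^{i\theta/2})|\le X^{-15/32+\epsilon}$. As $3/64<1/20$ and $15/32>23/50$, there is no such $m$ when $\theta$ is good.
\end{proof}

\subsection{Properties of the weight function}

Let $1\le T\le X^{2/5}$, and let $p$ be a rational integer with $T\le|p|<2T$. Put
$$F_p(z)=W(|z|/R)(z/|z|)^{2p}.$$
In polar coordinates we find
\begin{gather*}
\hat F_p(u/2\pi)=X(u/|u|)^{-2p}\varphi_p(R|u|),\\
\varphi_p(x)=2\pi(-1)^p\int_0^\infty W(y)J_{2|p|}(xy)\,y\,dy.
\end{gather*}
The Mellin transform of the Bessel function gives, for any $\sigma\ge0$,
$$\varphi_p(x)=\frac{(-1)^p}{i}\int_{(\sigma)}2^{s-1}\frac{\Gamma(|p|+s/2)}{\Gamma(|p|+1-s/2)}\tilde W(2-s)x^{-s}ds.$$
The ratio of Gamma functions is $O_\sigma((|p|+|s|)^{\sigma-1})$. Taking $\sigma=0$ or $\sigma$ large, we obtain
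\begin{equation}\label{phibound}
\left(x\frac d{dx}\right)^j\varphi_p(x)\ll_{j,A}T^{-1}(1+x/T)^{-A}.
\end{equation}

Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. For $\ell\in\Z$ define
$$I_p(s;\nu,\ell)=\int_\C\K_{\nu,\ell}(u)\hat F_p(u/2\pi)\chi(|u|)|u|^{2s}\frac{du}{|u|^2}.$$

\begin{lem}\label{lem:transform}
Let $\nu\in i\R$, $1/2\le\sigma=\Re s\le2$ and $A\ge1$. Then $I_p$ is holomorphic in $s$, and
$$I_p(s;\nu,\ell)\ll_A\frac{X^{1+\epsilon}}{T^2}\left(\frac TR\right)^{2\sigma}\left(\frac{1+|s|}{1+|\nu|}\right)^A\sum_\pm(1+|\ell\pm p|)^{-A}.$$
\end{lem}

\begin{proof}
We may take $A$ to be an integer. By the maximum principle in $\nu$, it is enough to consider $\nu\in i\R$ with $|\nu|\ge1/\log X$, and complex $\nu$ with $|\nu|=1/\log X$. The two terms of $\K_{\nu,\ell}$ are symmetric, so we treat only the second. The power series of the Bessel functions and the reflection formula give
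\begin{multline*}
\frac{\J_{\nu,\ell}(u)}{\sin\pi\nu}=\pm\frac{\Gamma(|\ell|-\nu)}{\pi\Gamma(|\ell|+\nu+1)}\\
\times\sum_{a,b\ge0}\frac{(-1)^{a+b}|u/2|^{2\nu+2a+2b}(u/|u|)^{2a-2b-2\ell}}{a!\,b!\,(\nu-\ell+1)_a(\nu+\ell+1)_b}.
\end{multline*}
Both Pochhammer symbols are $\gg1/\log X$ in absolute value. The ratio of Gamma functions is
$$\ll(1+|\ell|)^{-1+2|\Re\nu|}\log X\ll T^{-1}(1+|\ell+p|)^2\log X.$$

Integration over $\arg u$ leaves only the terms with $a-b=\ell+p$. In the radial integral we integrate by parts $A$ times if $|\nu|\ge1$. Using \eqref{phibound} and the restriction $y\le1$, we get
$$\int_0^\infty\varphi_p(Ry)\chi(y)y^{2s+2\nu+2a+2b}\frac{dy}y\ll\frac1T\left(\frac TR\right)^{2\sigma}\left(\frac{1+|s|+a+b}{1+|\nu|}\right)^A.$$
Finally, the sum of $(1+a+b)^A/(a!\,b!)$ over $a-b=\ell+p$ decays faster than any power of $1+|\ell+p|$.
\end{proof}

\subsection{The remainder twisted by angular characters}

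\begin{lem}\label{lem:spectral}
For $1\le T\le X^{2/5}$ and $1\le Q\le X$ we have
$$\sum_{T\le|p|<2T}\Bigl|\sum_nF_p(n)\delta_Q(n)\Bigr|\ll X^\epsilon(X/Q)^{1/2}T^{9/4}.$$
\end{lem}

\begin{proof}
We write $\delta_Q$ as the sum of $r_{Q'}-r_{2Q'}$ over $Q'=2^jQ\le X^3$, $j\ge0$, plus a term $\delta_{Q''}$ with $Q''>X^3$. By Lemma \ref{lem:thin} the last term contributes $O(T)$.

Put $\Omega(x)=\omega(x)-\frac12\omega(x/2)$, so that $\tilde\Omega(1)=0$. Since $\hat F_p(0)=0$, formula \eqref{poisson} gives
\begin{align*}
\Sigma_p&:=\sum_nF_p(n)(r_{Q'}(n)-r_{2Q'}(n))\\
&=\frac1{Q'}\sum_{k\ne0}\sum_{q\ne0}\frac{S(k,k;q)}{|q|^2}\hat F_p(k/q)\,\Omega\left(\frac{|q|^2}{Q'}\right).
\end{align*}
By \eqref{phibound} and $R/T\ge X^{1/10}$, we may insert the factor $\chi(2\pi|k/q|)$ with a negligible error. The sum over $k$ is then finite. For each $k$ we apply \eqref{kloostformula} to
$$f(u)=\hat F_p(u/2\pi)\chi(|u|)\,\Omega\left(\frac{4\pi^2|k|^2}{Q'|u|^2}\right),$$
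which is even, smooth and compactly supported in $\C^\times$. Mellin inversion for $\Omega$ shows that, up to a negligible error,
\begin{equation*}
\Sigma_p=\frac{c_3}{Q'}\int\frac1{2\pi i}\int_{(2)}\tilde\Omega(s)\left(\frac{Q'}{4\pi^2}\right)^sI_p(s;\nu,\ell)\sum_{k\ne0}\frac{t(k)^2}{|k|^{2s}}\,ds\,d\mu,
\end{equation*}
where $(\nu,\ell)$ denotes the spectral parameter.

In the continuous spectrum we move the contour to $\Re s=1+\epsilon$, where the series over $k$ is bounded. By Lemma \ref{lem:transform} this part is $O(X^\epsilon)$ for each $p$.

In the cuspidal spectrum we use \eqref{rankin} and move the contour to $\Re s=1/2$. The pole at $s=1$ is cancelled by the zero of $\tilde\Omega$. By Lemma \ref{lem:transform}, the absolute values of these contributions add up over $p$ to
\begin{equation}\label{cuspidal}
\ll\frac{X^\epsilon}T\left(\frac X{Q'}\right)^{1/2}\int_{(1/2)}|\tilde\Omega(s)||s|^{30}\sum_V\frac{\mu_V|L(s,\sym^2V)|}{(1+|\nu_V|+|p_V|/T)^{20}}\,|ds|.
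\end{equation}
For $Y\ge1$ we apply the Cauchy--Schwarz inequality, \eqref{weyl}, and Theorem \ref{thm:moment} with $Y^2T$ in place of $T$. This gives
$$\sum_{|\nu_V|\le Y,\ |p_V|\le YT}\mu_V|L(s,\sym^2V)|\ll|s|^BY^6T^{13/4+\epsilon}.$$
Since $\tilde\Omega$ decays rapidly, \eqref{cuspidal} is $\ll X^\epsilon(X/Q')^{1/2}T^{9/4}$. Summing over $Q'$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:uniform} and \ref{thm:twoterm}}

Let $\psi(x)=\frac12-\{x/2\pi\}$. Fix an even smooth function $\eta\ge0$ supported in $[-1,1]$ with integral $1$. Put $\eta_H(x)=H\eta(Hx)$ and $\psi_H=\psi*\eta_H$. The function $\psi_H$ is odd, and it agrees with $\psi$ at distance more than $1/H$ from $2\pi\Z$. We choose
$$Q=X^{31/32},\qquad T=X^{3/8},\qquad U\asymp X^{33/64},$$
where $U$ is a power of $2$, and define
$$\mathcal S(\theta)=\sum_nW(|n|/R)\,\psi_U(2\arg n-\theta)\,r(n).$$

\begin{lem}\label{lem:key}
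Uniformly in $\theta$ we have $\mathcal S(\theta)\ll X^{1/2+\epsilon}$. Uniformly in good $\theta$ we have $\mathcal S(\theta)\ll X^{31/64+\epsilon}$.
\end{lem}

\begin{proof}
We split the sum into three parts according to the identity
$$\psi_Ur=\psi_Ur_Q-(\psi_U-\psi_T)\delta_Q-\psi_T\delta_Q.$$

For the first part, write $\psi_U$ as the sum of $\psi_1$ and of $\psi_{2H}-\psi_H$ over $H=1,2,4,\dots,U/2$. On $[-\pi,\pi]$ we have $(\psi_{2H}-\psi_H)(x)=\kappa(Hx)$ for a fixed odd smooth function $\kappa$ supported in $[-1,1]$. Hence
$$F(z)=W(|z|/R)\,(\psi_{2H}-\psi_H)(2\arg z-\theta)$$
is adapted to $(\theta,H)$. The function formed in the same way from $\psi_1$ is adapted to $(\theta,1)$. All these functions are odd in the coordinate $x$, so their Fourier transforms vanish on the line $\xi_1=0$. Thus only the error term of Lemma \ref{lem:weil} remains, and the first part satisfies both bounds.

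The second part is supported on $O(X/T)$ values of $n$. By Lemma \ref{lem:thin} it is
$$\ll X^\epsilon(X/T)^{3/4}(X/Q)^{1/2}=X^{31/64+\epsilon}.$$

In the third part we expand $\psi_T$ in a Fourier series. The constant term vanishes, and the $p$-th coefficient is $O_A(|p|^{-1}(1+|p|/T)^{-A})$. The terms with $|p|>TX^\epsilon$ are negligible. Applying Lemma \ref{lem:spectral} in dyadic ranges, we bound the rest by
$$X^\epsilon(X/Q)^{1/2}T^{5/4}=X^{31/64+\epsilon}.$$
\end{proof}

The second main term comes from the traces lying on a rational line.

\begin{lem}\label{lem:line}
For each Pythagorean $\theta$ there is $\mathfrak s_\theta>0$, independent of $w$, such that
$$\sum_{n\in e^{i\theta/2}\R}W(|n|/R)\,r(n)=\mathfrak s_\theta\,\tilde w(3/2)X^{1/2}+O_\theta(X^{31/64+\epsilon}).$$
\end{lem}

\begin{proof}
The coordinate $y$ takes a discrete set of values on $\Z[i]$. Fix $\kappa_0\in C_c^\infty(\R)$ that equals $1$ at $y=0$ and vanishes at all the other values. Put $F(z)=W(|x|/R)\kappa_0(y)$. The sum in the statement equals $\sum_nF(n)r(n)$, and $F$ is adapted to $(\theta,R)$.

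Let $X^{31/32}\le Q_1\le2X^{31/32}$. By Lemma \ref{lem:thin} we may replace $r$ by $r_{Q_1}$ with an error $O(X^{25/64+\epsilon})$. Now apply Lemma \ref{lem:weil}. On the line $\xi_1=0$, the transform $\hat F(\xi)$ is the product of
$$\int_\R W(|x|/R)\,dx=\tilde w(3/2)X^{1/2}$$
and a Schwartz function of $\xi_2$ that does not depend on $X$ or $w$. Therefore
$$\sum_nF(n)r(n)=\mathfrak s(Q_1)\,\tilde w(3/2)X^{1/2}+O(X^{31/64+\epsilon}),$$
where the function $\mathfrak s$ is independent of $X$ and $w$.

The left-hand side does not involve $Q_1$. It follows that $\mathfrak s(Q_1)-\mathfrak s(Q_2)\ll Q_1^{-1/62+\epsilon}$ for all large $Q_1\le Q_2\le2Q_1$. Hence $\mathfrak s(Q_1)$ tends to a limit $\mathfrak s_\theta$, and $\mathfrak s(Q_1)=\mathfrak s_\theta+O(X^{-1/64+\epsilon})$. This proves the formula. By \eqref{siegel} its left-hand side is $X^{1/2+o(1)}$, so that $\mathfrak s_\theta>0$.
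\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:uniform} and \ref{thm:twoterm}]
Let $\mathbf 1^*$ be the indicator function of the arc $[\alpha,\beta]$, with the value $1/2$ at the endpoints. We apply \eqref{holonomy}, \eqref{siegel} and \eqref{classnumber} both to the sum over the arc and to the sum in \eqref{smoothpgt}. This gives
\begin{equation}\label{reduction}
E_w(X;\alpha,\beta)=c_0X\sum_nW(|n|/R)\left(\mathbf 1^*(\vartheta_n)-\frac{\beta-\alpha}{2\pi}\right)r(n)+O(X^{1+\epsilon}).
\end{equation}
For real $\alpha',\beta'$ put
\begin{align*}
G_{\alpha',\beta'}(x)&=\sum_{j\in\Z}\int_{\alpha'}^{\beta'}\eta_U(x+2\pi j-y)\,dy\\
&=\frac{\beta'-\alpha'}{2\pi}+\psi_U(x-\alpha')-\psi_U(x-\beta').
\end{align*}
For $|n|\asymp R$ we have $\vartheta_n=2\arg n+O(1/X)$, and so
\begin{equation}\label{sandwich}
G_{\alpha+2/U,\,\beta-2/U}(2\arg n)\le\mathbf 1^*(\vartheta_n)\le G_{\alpha-2/U,\,\beta+2/U}(2\arg n).
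\end{equation}
Since $W$ and $r$ are non-negative, the sum in \eqref{reduction} lies between two expressions of the form
\begin{equation}\label{twosums}
\mathcal S(\alpha')-\mathcal S(\beta')+O(X^{1+\epsilon}/U),\qquad |\alpha'-\alpha|,\ |\beta'-\beta|\le2/U.
\end{equation}
Here $X/U\asymp X^{31/64}$. Lemma \ref{lem:key} now gives the upper bound in \eqref{discrepancy}.

For $|m|\le X^{1/20}$, a shift of $\theta$ by $2/U$ changes $\Re(me^{i\theta/2})$ by
$$O(X^{1/20-33/64})=o(X^{-23/50}).$$
So if $\alpha$ and $\beta$ satisfy \eqref{generic}, then $\alpha'$ and $\beta'$ are good. This proves the second statement of Theorem \ref{thm:uniform}.

Now let $\alpha,\beta$ be fixed and admissible. An endpoint that is not Pythagorean satisfies \eqref{generic} for large $X$, because $9/20<23/50$. We shift it as before.

A Pythagorean endpoint $\theta$ is itself good, and we do not shift it. If $n$ is not on the line $e^{i\theta/2}\R$, then $2\arg n$ is at distance $\gg1/R$ from $\theta$. This is much larger than $1/U$, so \eqref{sandwich} remains true for the traces lying on no such line. If $n$ is on the line, both functions $G$ take the value $1/2$. By \eqref{holonomy} and the sentence following it, we then have
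$$\mathbf 1^*(\vartheta_n)=\tfrac12\pm\tfrac12\sgn(\sin\theta),$$
with the upper sign for $\theta=\alpha$ and the lower sign for $\theta=\beta$. Thus each Pythagorean endpoint adds to both bounds \eqref{twosums} the same term
$$\pm\tfrac12\sgn(\sin\theta)\sum_{n\in e^{i\theta/2}\R}W(|n|/R)\,r(n).$$

Lemmas \ref{lem:key} and \ref{lem:line} give Theorem \ref{thm:twoterm} with
$$b(\theta)=\tfrac12c_0\,\mathfrak s_\theta\sgn(\sin\theta)$$
for Pythagorean $\theta$, and $b(\theta)=0$ otherwise. The arc $[0,\pi/2]$ then provides the lower bound in \eqref{discrepancy}.
\end{proof}

\section{Proof of Theorem \ref{thm:moment}}

We may assume that $\epsilon$ is small and $T$ is large. Put $\Delta=T^\epsilon$. The convexity bound and \eqref{weyl} settle the case $|t|>\Delta$ once $B$ is large in terms of $\epsilon$. For $|t|\le\Delta$ they show that the terms with $|p_V|\le T^{3/5}$ contribute
$$\ll\Delta^{O(1)}\,T^{1/2}T^{9/5}\cdot T^{6/5}=\Delta^{O(1)}T^{7/2}.$$

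It remains to treat the ranges $M\le|p_V|\le2M$ with $T^{3/5}\le M\le T$. Put $N=\Delta^3T^{1/2}$, so that $N\le M$. We use the approximate functional equation \cite[Theorem 5.3]{IK} and a smooth dyadic partition of unity, and we remove the dependence of the weight on $V$ by Mellin inversion. This reduces the theorem to the following lemma.

\begin{lem}
Let $1\ll K\le\Delta^2M^2$. Let $a(k)=\Xi(|k|^2/K)$, where $\Xi$ is supported in $[1/2,2]$ and $\Xi^{(j)}\ll_j\Delta^j$ for all $j\ge0$. Then
$$\sum_{|\nu_V|\le N,\ M\le|p_V|\le2M}\mu_V\Bigl|\sum_ka(k)t_V(k^2)\Bigr|^2\ll\Delta^{O(1)}M^3NK.$$
\end{lem}

\begin{proof}
Let $\lambda\ge0$ be an even smooth function that is supported in $1/2\le|x|\le3$ and equals $1$ for $1\le|x|\le2$. We insert the weight $h(\nu,p)=e^{\nu^2/N^2}\lambda(p/M)$, add the rest of the spectrum by positivity, and apply \eqref{sumformula}. The diagonal terms contribute $O(M^3NK)$. We are left with
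\begin{equation}\label{offdiag}
\sum_{q\ne0}\frac1{|q|^2}\sum_{k_1,k_2}a(k_1)\overline{a(k_2)}S(k_1^2,k_2^2;q)\,\check h\left(\frac{2\pi k_1k_2}q\right).
\end{equation}

Define
$$g_j(x,\phi)=\sum_{p\neq0}(-2ip)^{-j}\lambda(p/M)e^{-2ip\phi}\int_\R(p^2+v^2)e^{-v^2/N^2+2ivx}\,dv.$$
These functions have period $\pi$ in $\phi$, and $\partial_\phi^jg_j=g_0$. Evaluating the Gaussian integral and applying Poisson summation in $p$, we get for $|\phi|\le\pi/2$
\begin{equation}\label{gbound}
g_j(x,\phi)\ll_{j,A}M^{3-j}Ne^{-N^2x^2/2}(1+M|\phi|)^{-A}.
\end{equation}

For $0\le A\le2|p|$ we have $|J_{2p}(y)|\le(y/|p|)^A$. Using this for the inner integral in \eqref{kernel}, we find that $\check h(u)\ll_AM^3(|u|/M)^A$. Hence the terms of \eqref{offdiag} with $|q|>K$ are negligible.

Let $|q|\le K$ and put $Y=K/|q|\ge1$. Define
$$\Phi_q(\zeta)=\frac1{|q|^2}\sum_{k_1,k_2}a(k_1)\overline{a(k_2)}S(k_1^2,k_2^2;q)\,e\left[\frac{2k_1k_2\cosh\zeta}q\right].$$
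The substitution $k_1\mapsto-k_1$ shows that $\Phi_q$ has period $\pi i$. By \eqref{kernel} and integration by parts, the $q$-th term of \eqref{offdiag} equals, for every $j\ge0$,
\begin{equation}\label{qterm}
(-1)^j\frac2{\pi^2}\int_\R\int_{-\pi/2}^{\pi/2}g_j(x,\phi)\,\partial_\phi^j\Phi_q(x+i\phi)\,d\phi\,dx.
\end{equation}
By \eqref{gbound} we may restrict $\zeta=x+i\phi$ to the disc $|\zeta|\le\Delta/N$. We split this disc into two regions.

Suppose first that $Y|\zeta|^2>\Delta^2$. Write $2\cosh\zeta=2+\tau$, where $|\tau|\asymp|\zeta|^2$. The factor $S(k_1^2,k_2^2;q)e[2k_1k_2/q]$ is periodic in $k_1$ modulo $q$. Poisson summation in $k_1$ therefore produces the Fourier transform of $a$ at the points $(l-k_2\tau)/q$, $l\in\Z[i]$. We have
$$|k_2\tau|\ll K^{1/2}\Delta^2N^{-2}\le\Delta^{-3}.$$
Consequently $|l-k_2\tau|\gg(1+|l|)|k_2\tau|$ for all $l$, and
$$K^{1/2}\left|\frac{l-k_2\tau}q\right|\gg(1+|l|)\,Y|\zeta|^2>(1+|l|)\Delta^2.$$
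Since $a$ is smooth on the scale $K^{1/2}/\Delta$, the sum $\Phi_q(\zeta)$ is negligible. The same holds for its derivatives in $\phi$, because differentiation only multiplies $a(k_1)$ by a polynomial in $k_1$ and $\bar k_1$.

Suppose next that $Y|\zeta|^2\le\Delta^2$. The first derivative in $\phi$ of the phase $2k_1k_2\cosh(\zeta)/q$ is $\ll Y|\zeta|\le\Delta Y^{1/2}$, and the higher derivatives are $\ll Y$. Estimating the Kloosterman sum trivially, we obtain
$$\partial_\phi^j\Phi_q(\zeta)\ll_jK^2(\Delta Y^{1/2})^j.$$
This region has area $O(\Delta^2/Y)$. So, up to a negligible error, \eqref{qterm} is
$$\ll_j\Delta^2M^3NK|q|\left(\frac{\Delta Y^{1/2}}M\right)^j.$$

If $|q|>\Delta^6$, then $Y\le M^2\Delta^{-4}$, and a large $j$ makes this bound negligible. For the remaining $O(\Delta^{12})$ moduli we take $j=0$. Their total contribution is $O(\Delta^{20}M^3NK)$.
\end{proof}

Since $M^3N\le\Delta^3T^{7/2}$, summing over the dyadic values of $M$ and $K$ proves Theorem \ref{thm:moment}.

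\end{document}
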